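# Exact electron scattering near the $T=0$ transition of a metallic Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the scattering of conduction electrons near the quantum critical point between a Kondo metal and an Ising spin glass, to all orders in the Kondo coupling. The one-electron $S$-matrix is shown to be a characteristic function of the imaginary-time history of the localised spin. In mean-field theory, this identity and correlation inequalities give the leading low-temperature term of the alloy resistivity throughout the paramagnetic phase. We obtain the exact amplitude of the critical $T^{3/2}$ law and the complete crossover to Fermi-liquid behaviour.

## I. Introduction

In a Kondo alloy, random exchange between the magnetic ions opposes their screening and can drive a spin-glass transition at zero temperature. Compounds such as $\mathrm{Y}_{1-x}\mathrm{U}_x\mathrm{Pd}_3$ have an anomalous resistivity near this point [1]. Sengupta and Georges [2], and Sachdev, Read and Oppermann [3], found that the mean-field critical spin spectrum is $\chi''(\omega)\sim\sqrt\omega$. Quantum Monte Carlo work later examined this spin dynamics [4].

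Ref. [2] also predicted a $T^{3/2}$ resistivity, from second-order perturbation theory in the Kondo coupling $J_K$. That step is uncontrolled, because the transition occurs below the Kondo temperature, where the scattering is close to the unitarity limit. The strong-coupling theory of a single ion [5,6] assumes a Fermi-liquid spin spectrum, and the scattering by an ion in a singular Ising bath has been computed numerically [7]. To our knowledge, no controlled calculation of the electron scattering at the spin-glass critical point has been given.

Our purpose is to give one. In the quantum critical regime we find

$$
\frac{\rho(T)}{\rho_u}=1-\frac{3\pi^2}{16}\,\zeta(3/2)\left(\frac{\alpha T}{J}\right)^{3/2}+o(T^{3/2}).\tag{1}
$$

Here $\rho_u$ is the unitarity value, $J$ measures the random exchange, and $\alpha$ is the dimensionless damping, which tends to 1 for weak Kondo coupling. Equation (1) is one limit of a formula, Eq. (16), which holds uniformly from the isolated ion to the phase boundary. We use neither an expansion in $J_K$ nor a large number of spin components.

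## II. Models

We start from the first model of Ref. [2], in which each spin $\vec\sigma_i=2\vec S_i$ has its own electron reservoir. Each reservoir is a chiral fermion of unit velocity:

$$
H=\sum_iH_i-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z ,
$$
$$
H_i=-i\sum_s\int dx\,\psi_s^\dagger\partial_x\psi_s+\lambda\sigma^z\!\int dy\,\varphi(y)\,[n_\uparrow(y)-n_\downarrow(y)]-\Gamma(\sigma^+V+\mathrm{h.c.}).\tag{2}
$$

The cutoff function $\varphi\ge0$ is smooth and even, has unit integral, and vanishes outside $[-a,a]$. The operator $V$ is the unitary vertex operator obtained by bosonising $\psi_\downarrow^\dagger\psi_\uparrow$ and smearing its exponent with $\varphi$. It acts only within $[-a,a]$. The couplings $\lambda$ and $\Gamma>0$ are the longitudinal and transverse parts of $J_K$. We take the antiferromagnetic case $0<\lambda<\pi$ and set

$$\sqrt\alpha=1-\lambda/\pi .$$

For this cutoff the electrons can be eliminated exactly [8,9]. A history $\sigma(\tau)=\pm1$, $0\le\tau<\beta$, receives the weight of a free spin in a transverse field $\Gamma$, multiplied by $\exp[\frac12\iint K(\tau-\tau')\sigma(\tau)\sigma(\tau')]$, where

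$$
K(\tau)=\frac\alpha2\int_0^\infty du\,u\,|\hat\varphi(u)|^2\,\frac{\cosh u(\beta/2-\tau)}{\sinh(\beta u/2)} .\tag{3}
$$

Thus $0\le K\le C/(1+\tau)^2$ for $\tau\le\beta/2$. At the bosonic frequencies $\nu_m=2\pi mT$, its transform obeys $\hat K(0)-\hat K(\nu)=\frac{\pi\alpha}2|\nu|+O(\nu^2)$.

For Gaussian $J_{ij}$ of variance $J^2/N$, the paramagnet at $N=\infty$ is described by a single site [2,10] with kernel

$$
W=K+J^2D,\qquad D(\tau)=\langle\sigma(\tau)\sigma(0)\rangle_W .\tag{4}
$$

The term $J^2D$ acts as an additional bosonic bath. Since $D$ is a thermal autocorrelation function, it decreases on $[0,\beta/2]$. We write $\chi(i\nu)$ for its transform and $\chi=\chi(0)$. A solution of (4) is called *paramagnetic* if it obeys the stability condition $J\chi\le1$ [10].

We take this mean-field description as given. Our only other physical input is the screening of an isolated ion: its susceptibility $\chi^{(0)}$, the value of $\chi$ at $J=0$, stays bounded as $T\to0$ [9]. Below, $\alpha$, $\Gamma$ and $\varphi$ are fixed. All error estimates are uniform over paramagnetic solutions at low $T$.

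The results involve three parameters,

$$
b=\frac{\pi\alpha\chi}{2},\qquad r=1-J^2\chi^2,\qquad \Delta=\frac{r^2}{4b}.\tag{5}
$$

The first is an inverse Kondo scale. The last is, up to normalisation, the low-energy scale of Refs. [2,3].

Outside $[-a,a]$ the electrons move freely, so $\psi(x,t)$ equals $\psi_{\rm in}(t-x)$ on the left and $\psi_{\rm out}(t-x)$ on the right. The one-electron $S$-matrix is defined by

$$
\langle\{\psi_{\rm out}(t),\psi_{\rm in}^\dagger(0)\}\rangle=\int\frac{d\omega}{2\pi}\,S(\omega)e^{-i\omega t}.
$$

Both fields are canonical, so the Cauchy–Schwarz inequality gives $|S|\le1$. The anticommutator vanishes for $t<-2a$. Hence, for every $c\ge2a$, the function $S_c(\omega)=S(\omega)e^{ic\omega}$ is analytic and bounded by 1 in the upper half-plane.

The resistivity considered in Sec. III is

$$
\frac{\rho(T)}{\rho_u}=\int d\omega\,(-n_F')\,\frac{1-\mathrm{Re}\,S(\omega)}2 .\tag{6}
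$$

This is the contribution of dilute magnetic ions when ordinary impurity scattering dominates [11]. We denote the Fermi and Bose functions by $n_F$ and $n_B$.

## III. Solution and physical properties

### A. The $S$-matrix as a characteristic function

We compute the equal-time correlator $\langle\psi_\uparrow(x)\psi_\uparrow^\dagger(x')\rangle$ in two ways, for $x=-x'=X/2>a$. Its spectral representation, closed in the upper half-plane, gives

$$
\int\frac{d\omega}{2\pi}\,(1-n_F)\,S(\omega)\,e^{i\omega X}=iT\sum_{n\ge0}S(i\omega_n)e^{-\omega_nX},\qquad \omega_n=(2n+1)\pi T.\tag{7}
$$

Alternatively, we fix the spin history, as in Ref. [8]. Let it flip at times $s_k$, with jumps $2\epsilon_k=\pm2$. The electrons are then free, and their propagator is $iT/(2\sinh\pi TX)$ multiplied by two factors.

The first factor comes from the flips. A flip at time $s$ and position $y$ inserts $\psi_\uparrow$ if $\epsilon=1$, and $\psi_\uparrow^\dagger$ if $\epsilon=-1$. By Cauchy's determinant formula, it multiplies the propagator by $e^{\epsilon\ell_y(s)}$, with

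$$
\ell_y(s)=\ln\frac{\sin\pi T[s+i(x-y)]}{\sin\pi T[s+i(x'-y)]}.
$$

Smearing the vertex operator replaces $\ell_y$ by $\ell=\int dy\,\varphi(y)\ell_y$. We differentiate and expand the cotangents. With $q=e^{-2\pi TX}$ and $\varphi_m=\int dy\,\varphi(y)\cosh\nu_my$, this gives

$$
\ell'(s)=-2\pi iT\,P(s),\qquad P(s)=\sum_{m\in\mathbb Z}\varphi_m\,q^{|m|/2}e^{i\nu_ms}.
$$

In particular $\ell(\beta)-\ell(0)=-2\pi i$. An integration by parts then yields

$$
\sum_k\epsilon_k\ell(s_k)=\frac12\int\ell\,d\sigma=-i\pi\sigma(0)+i\pi T\int_0^\beta ds\,\sigma(s)P(s).
$$

The boundary term contributes the factor $-1$ for every history.

The second factor comes from the potential $U(y,\tau)=\lambda\sigma(\tau)\varphi(y)$. It is removed by $\psi\to e^{\Theta}\psi$, where $(\partial_\tau-i\partial_x)\Theta=-U$. The action of this transformation on the flip operators is already included in the weight (3). Solving for each Fourier mode, we find $\Theta(x,0)-\Theta(x',0)=-i\lambda T\int\sigma P$.

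The product of the two factors is $-e^{iY}$, where

$$
Y=\pi\sqrt\alpha\;T\int_0^\beta ds\,\sigma(s)P(s).
$$

We average over histories, use the symmetry $\sigma\to-\sigma$, and compare with (7):

$$
\boxed{\;(1-q)\sum_{n\ge0}S(i\omega_n)\,q^n=-\langle\cos Y\rangle\;}\tag{8}
$$

The exchange affects only the weight of the histories. Therefore (8) holds at each site of (2), on any lattice and for any $J_{ij}$, as well as for the single-site problem (4).

The term of order $q^0$ is particularly simple. With $\bar\sigma=T\int_0^\beta\sigma$,

$$
S(i\pi T)=-\langle\cos(\pi\sqrt\alpha\,\bar\sigma)\rangle .\tag{9}
$$

This is a finite-temperature counterpart of the Friedel sum rule. For $\Gamma=0$ it gives the potential-scattering value $\cos\lambda$, as it should. Since $|\bar\sigma|\le1$ and $\langle\bar\sigma^2\rangle=T\chi$, it also implies

$$2\alpha T\chi\le1+S(i\pi T)\le\tfrac12\pi^2\alpha T\chi$$

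in any dimension, with $\chi$ the local susceptibility of the site.

### B. Phase boundary and spin fluctuations

We now specialise to mean-field theory. Because $W\ge0$, the histories form a ferromagnetic Ising chain, although the original couplings have random signs. The Appendix uses this fact to establish three properties.

First, every paramagnetic solution obeys $\chi^{(0)}\le\chi\le2\chi^{(0)}$. Thus $b$ is bounded above and below.

Second, the smallest solution of (4) is paramagnetic up to a coupling $J_c(T)$ at which $r=0$. Along this branch

$$
\Delta\le\frac{4}{\pi\alpha}\,[J_c(T)-J].\tag{10}
$$

Third, write $\chi(i\nu)=\chi\,[1-\delta(\nu)]$. At small positive Matsubara frequencies,

$$
\delta(\nu)=\delta_*(\nu)\,[1+O(\sqrt\nu)],\qquad \delta_*(\nu)=\sqrt b\,\big(\sqrt{\Delta+\nu}-\sqrt\Delta\big).\tag{11}
$$

This is the functional form found in Refs. [2,3], with the amplitude expected from the generalised Shiba relation [12]. We prove it because we need an error bound that remains valid at the critical point. The spectral function associated with $\delta_*$ is $\chi_*''=\chi A$, where

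$$
A(u)=\mathrm{sgn}(u)\,\Big[\tfrac b2\big(\sqrt{\Delta^2+u^2}-\Delta\big)\Big]^{1/2}.
$$

### C. Low-temperature expansion

The expansion of (8) is controlled by the smallness of $Y$, whatever the value of $J_K$. Both sides of (8) are analytic in $q^{1/2}$. We take $|q|=1/4$, where $P$ is uniformly bounded at low $T$.

All spin correlations are non-negative and are bounded by their Wick expansions. Hence $|\langle Y^{2k}\rangle|\le(2k-1)!!\,(CT\chi)^k$, and the terms of $\langle\cos Y\rangle$ with $k\ge3$ sum to $O(T^3)$. By Eq. (A1) of the Appendix, the fourth cumulant of $Y$ is at most $CT^4\beta\chi^4=O(T^3)$ in modulus. Finally, $\varphi_m=1+O(a^2\nu_m^2e^{a|\nu_m|})$. It follows that

$$
\langle\cos Y\rangle=1-\tfrac12\langle Y^2\rangle+\tfrac18\langle Y^2\rangle^2+O(T^3),
$$
$$
\langle Y^2\rangle=2\pi bT\Big[1+2\sum_{m\ge1}q^m\big(1-\delta(\nu_m)\big)\Big]+O(T^3).
$$

We extract the coefficient of $q^n$ by Cauchy's formula, noting that its value in $(1+q)^2/(1-q)^3$ is $2n^2+2n+1$. For each fixed $n$, Eq. (11) then gives

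$$
S(i\omega_n)=-1+b\omega_n-2\pi bT\sum_{m=1}^n\delta_*(\nu_m)-\frac{b^2}4\big(\omega_n^2+\pi^2T^2\big)+O\big(\varepsilon_T\sqrt T\big).\tag{12}
$$

The scale of the inelastic terms is

$$\varepsilon_T=T\delta_*(2\pi T),\qquad C^{-1}T^2\le\varepsilon_T\le CT^{3/2}.$$

### D. Resistivity and crossovers

An error bound at Matsubara frequencies need not survive analytic continuation. Here it does, after thermal averaging, because of unitarity. We write $G_1\simeq G_2$ if

$$\int d\omega\,\beta g(\beta\omega)\,[G_1(\omega)-G_2(\omega)]=o(\varepsilon_T)\qquad(T\to0)$$

for every even, continuous, rapidly decreasing function $g$. We also define

$$
h(\omega)=b\int_{-\infty}^\infty du\,A(u)\,[n_B(u)+n_F(u+\omega)] .
$$

The Appendix proves the following continuation rule. Let $F$ be analytic with $\mathrm{Re}\,F\ge0$ in the upper half-plane. Suppose that, for each fixed $n$,

$$
\mathrm{Re}\,F(i\omega_n)=B\omega_n-2\pi bT\sum_{m=1}^n\delta_*(\nu_m)-p\,\omega_n^2+p'T^2+o(\varepsilon_T),\tag{13}
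$$

where $B,p,p'$ do not depend on $n$, and $p,p'$ are bounded. Then $\mathrm{Re}\,F(\omega)\simeq h(\omega)+p\,\omega^2+p'T^2$.

By (12), the rule applies to $F=1+S_c$, with

$$B=b+c,\qquad p=\frac{b^2}4+bc+\frac{c^2}2,\qquad p'=-\frac{\pi^2b^2}4 .$$

To recover $S$ itself, we use the identity

$$
1+\mathrm{Re}\,S=2\cos(c\omega)\,(1+\mathrm{Re}\,S_c)-(1+\mathrm{Re}\,S_{2c})+2(1-\cos c\omega).
$$

The cosine in the first term may be replaced by 1, and the last term by $c^2\omega^2$. All dependence on $c$ then cancels:

$$
1+\mathrm{Re}\,S(\omega)\simeq h(\omega)+\frac{b^2}4\big(\omega^2-\pi^2T^2\big).\tag{14}
$$

The thermal average follows from

$$
-n_F'(\omega)\,[n_B(u)+n_F(u+\omega)]=\beta\,\frac{n_F(\omega)-n_F(\omega+u)}{4\sinh^2(\beta u/2)} .\tag{15}
$$

The numerator on the right integrates over $\omega$ to $u$. Inserting (14) in (6), we arrive at our main result:

$$
\boxed{\;1-\frac{\rho(T)}{\rho_u}=\Big[(bT)^{3/2}\,\Phi\Big(\frac\Delta T\Big)-\frac{\pi^2}{12}(bT)^2\Big]\,[1+o(1)]\;}\tag{16}
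$$

$$
\Phi(y)=\int_0^\infty\frac{x\,dx}{4\sinh^2(x/2)}\left[\frac{\sqrt{x^2+y^2}-y}2\right]^{1/2}.
$$

The function $\Phi$ decreases, with

$$
\Phi(0)=\frac{3\sqrt\pi}{4\sqrt2}\,\zeta(3/2),\qquad \Phi(y)\sim\frac{\pi^2}{6\sqrt y}\quad(y\to\infty).
$$

Since $\Delta\le1/4b$, the subtracted term in (16) is asymptotically at most a quarter of the first. The bracket is therefore comparable to $\varepsilon_T$, which justifies writing the error as a relative one.

*Quantum critical regime.* If $J_c(T)-J=o(T)$, then $\Delta/T\to0$ by (10), and $J\chi\to1$. Equation (16) reduces to (1), whose numerical coefficient is $4.83$. This regime includes the phase boundary. It also includes the line $J=J_c(0)$, given the $T^{3/2}$ shift of the boundary found in Refs. [2,3]. The resistivity falls with increasing temperature, and the spin-flip coupling $\Gamma$ enters only through the location of the transition.

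*Fermi-liquid regime.* For $T\ll\Delta$,

$$
1-\frac{\rho(T)}{\rho_u}=\frac{\pi^2}{12}\Big(\frac4r-1\Big)(bT)^2\,[1+o(1)].\tag{17}
$$

The coefficient diverges as $1/\sqrt\Delta$, as predicted in Ref. [2], and is now fixed by $\alpha$, $J$ and the static susceptibility.

*Isolated ion.* The case $J=0$ provides an independent check. There $A(u)\approx bu$, and (14) becomes

$$1+\mathrm{Re}\,S\simeq\tfrac14b^2(3\omega^2+\pi^2T^2).$$

This is the known strong-coupling result [5,6], with a phase shift of slope $b/2$. At $\alpha=1$, the slope $\pi\chi/4$ is the one required by the Wilson ratio 2.

### E. Heat transport

The thermal analogue $\rho_{\rm th}$ of (6) is obtained by inserting the weight $3\omega^2/\pi^2T^2$. We use (15) together with

$$\int d\omega\,\omega^2\,[n_F(\omega)-n_F(\omega+u)]=\frac{u(u^2+\pi^2T^2)}3 .$$

The integrand of $\Phi$ then acquires a factor $1+x^2/\pi^2$. In the quantum critical regime this gives

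$$
\frac{1-\rho_{\rm th}/\rho_u}{1-\rho/\rho_u}\;\longrightarrow\;1+\frac{35\,\zeta(7/2)}{4\pi^2\,\zeta(3/2)}=1.38\ldots\tag{18}
$$

The same ratio is $9/5$ in the nearly critical Fermi liquid ($T\ll\Delta\ll1/b$), and $13/5$ for the isolated ion. None of these numbers depends on a microscopic parameter.

## IV. Self-energy for a single electron fluid

Ref. [2] also considers one electron fluid with a Lorentzian density of states, and shows that it leads to the same single-site problem. Let $\Lambda$ be the width of this band and $\mu$ the chemical potential. The local propagator is

$$G_c=(\omega+\mu+i\Lambda-\Sigma_c)^{-1},$$

and the total $S$-matrix of the associated impurity model is $1-2i\Lambda G_c$.

We adopt the usual wide-band treatment, in which the Kondo interaction is regularised as in (2). We accordingly set $1-2i\Lambda G_c=e^{i\theta}S_c$, where $\theta$ is the potential-scattering phase. Then

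$$
\Sigma_c=\omega+\mu-i\Lambda F,\qquad F=\frac{1+e^{i\theta}S_c}{1-e^{i\theta}S_c}.
$$

The density of states at the Fermi level is $\rho_c=(1+\cos\theta)/2\pi\Lambda$. We fix $\theta\ne\pi$, which excludes the Kondo insulator.

Since $|S_c|\le1$, we have $\mathrm{Re}\,F\ge0$. By (8), the quantity $z=1+S_c(i\omega_n)$ is real, and

$$
(1+\cos\theta)\,\mathrm{Re}\,F(i\omega_n)=z+\tfrac12z^2+O(z^3).
$$

By (12), this has the form (13) with $p=-b^2/4$ and $p'=-\pi^2b^2/4$. The continuation rule gives

$$
-\mathrm{Im}\,\Sigma_c(\omega)\simeq\frac1{2\pi\rho_c}\Big[h(\omega)-\frac{b^2}4\big(\omega^2+\pi^2T^2\big)\Big].\tag{19}
$$

Near the critical point the first term dominates. It equals

$$\frac{\alpha}{4\rho_c}\int du\,\chi_*''(u)\,[n_B(u)+n_F(u+\omega)].$$

The second-order result for a coupling $J_KS^zs^z$ contains the same integral, with prefactor $J_K^2\rho_c/16$. The frequency and temperature dependence assumed in Ref. [2] is thus correct, but the amplitude requires the replacement

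$$(J_K\rho_c)^2\longrightarrow4\alpha .$$

For weak Kondo coupling, perturbation theory therefore underestimates the critical scattering by a parametrically large factor. At $\Delta=0$, the function $h$ has the limits

$$
h(0)=\big(\sqrt2-\tfrac12\big)\sqrt\pi\,\zeta(3/2)\,(bT)^{3/2},\qquad h(\omega)\sim\frac{\sqrt2}3\,(b|\omega|)^{3/2}\quad(|\omega|\gg T).
$$

Equation (19) is established for averages over frequency windows of order $T$. The dc conductivity of the coherent lattice is nonlinear in $\mathrm{Im}\,\Sigma_c$. Its amplitude would require pointwise convergence, which we have not proved.

## V. Conclusion

The identity (8) reduces electron scattering in an Ising–Kondo alloy to the statistics of one spin history. In mean-field theory it yields the resistivity (16) and the self-energy (19), uniformly up to the spin-glass boundary. The critical amplitude (1) and the ratio (18) follow as limits.

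The resistivity of $\mathrm{Y}_{0.8}\mathrm{U}_{0.2}\mathrm{Pd}_3$ falls with temperature, as in (1), but it does so linearly [1]. Our calculation shows that higher orders in $J_K$ cannot remove this disagreement within the present model. We have not treated the self-consistent bath generated by short-range hopping. Equations (8) and (9) remain valid in the glass phase and in finite dimensions, where they may serve as a starting point.

## Appendix

### 1. Correlation inequalities

Discretise time with step $\delta\tau$. The weight of the histories becomes that of an Ising ring with couplings $\delta\tau^2W\ge0$ and an additional nearest-neighbour coupling $k$, where $e^{-2k}=\tanh\Gamma\delta\tau$. Its correlations converge as $\delta\tau\to0$.

We use two standard facts. Correlations are non-negative and increase with $W$ (Griffiths). They are also bounded by their Wick expansions [13], so the connected four-point function obeys $U_4\le0$.

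We need in addition a continuous-time form of Aizenman's tree bound. Related bounds appear in Ref. [14]. For any bounded $W\ge0$ and $\beta\ge1/8\Gamma$,

$$
0\le-U_4(t_1,\dots,t_4)\le128\,\Gamma\int_0^\beta du\prod_{j=1}^4D(t_j-u).\tag{A1}
$$

To prove this, we start from the random-current bound [15]

$$
|U_4|\le2D(t_1-t_2)\,D(t_3-t_4)\;\mathbb P(\mathcal C\cap\mathcal C'\ne\emptyset).
$$

Here $\mathcal C$ is the cluster of $t_1$ in the sum of two independent currents with sources $\{t_1,t_2\}$ and $\emptyset$. The cluster $\mathcal C'$ is its independent analogue for $t_3,t_4$. The switching lemma gives

$$\mathbb P(u\in\mathcal C)=\frac{D(t_1-u)\,D(u-t_2)}{D(t_1-t_2)} .$$

Divide the circle into intervals $I$ with lengths between $1/16\Gamma$ and $1/8\Gamma$. Given the parities of both currents, the bonds are open independently. A nearest-neighbour bond is closed with probability at most $1/\cosh^2k\le4\Gamma\delta\tau$. All such bonds inside $I$ are therefore open with probability at least $1/2$.

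This event and the event that $\mathcal C$ meets $I$ are both increasing. Harris' inequality then gives

$$\mathbb P(\mathcal C\cap I\ne\emptyset)\le2\,\mathbb P(u\in\mathcal C)\qquad\text{for every }u\in I.$$

We apply this to both clusters, average over $u\in I$, and sum over intervals. The result is (A1).

### 2. Phase boundary

Since $U_4\le0$, an increase of the kernel changes $\chi$ by at most $\chi^2\,d\hat W(0)$. Hence, for $W'\ge W$,

$$
1/\chi'\ge1/\chi-\big[\hat W'(0)-\hat W(0)\big].\tag{A2}
$$

Comparing $K$ with $K+J^2D$ gives $1/\chi^{(0)}\le1/\chi+J^2\chi\le2/\chi$. Griffiths' inequality gives $\chi\ge\chi^{(0)}\ge\Gamma^{-1}\tanh\beta\Gamma$. In particular $J$ and $\hat W(0)$ are bounded for paramagnetic solutions.

Iterating (4) from $D=0$ produces the smallest solution, which is increasing and left-continuous in $J$. Suppose that $J\chi<1$, and iterate from this solution at a slightly larger coupling $J'$. By (A2), the susceptibilities of the iterates stay below the smaller root $x$ of

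$$1/x+J'^2x=1/\chi+J^2\chi .$$

This root tends to $\chi$ as $J'\to J$. Thus $J\chi$ rises continuously until it reaches 1, which defines $J_c(T)$.

Applying (A2) between $J$ and $J_c(T)$ gives

$$2J_c(T)\ge\frac1\chi+J^2\chi=2J+\frac{(1-J\chi)^2}\chi .$$

Since $r\le2(1-J\chi)$, this proves (10).

### 3. Dynamical susceptibility

We switch on the interaction in order of its range. For $0\le R\le\beta/2$, let $W_R(\tau)=W(\tau)$ if $|\tau|\le R$, and zero otherwise. Let $D_R\le D$ be the corresponding correlator. At a fixed Matsubara frequency $0<\nu\le1$, define

$$
x=\hat D_R(0),\qquad y=\hat D_R(\nu),\qquad w=\hat W_R(0)-\hat W_R(\nu),\qquad e=x-y-xyw .
$$

The quantity $e$ would vanish for a Gaussian variable with no dynamics of its own. Differentiation with respect to $R$ gives

$$
x'=2W(R)\,x^2-v_0,\qquad y'=2W(R)\cos(\nu R)\,y^2-v_\nu,\qquad w'=2W(R)(1-\cos\nu R),
$$

where

$$v_\nu=-W(R)\iint d\tau\,ds\,\cos(\nu\tau)\,U_4(0,\tau,s,s+R).$$

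Combining these equations, we obtain

$$
e'=2W(R)\,(x+y\cos\nu R)\,e-(v_0-v_\nu)+w\,(v_0y+v_\nu x).
$$

Let $Q=D*D$, so that $Q\le\chi$. The bound (A1) implies

$$
|v_\nu|\le v_0\le C\,W(R)Q(R),\qquad 0\le v_0-v_\nu\le C\,W(R)Q(R)\,(x-y).
$$

We also have $x-y\le|e|+\chi^2w$. At $R=0$ the spin is free, and $0\le e\le\nu^2/4\Gamma^3$. Since $\hat W(0)$ is bounded, Gronwall's lemma gives

$$
|e|\le C\nu^2+C\int_0^{\beta/2}dR\;W(R)\,Q(R)\,w(R).\tag{A3}
$$

At $R=\beta/2$, self-consistency gives $\chi w=b\nu+(1-r)\delta+O(\nu^2)$. The definition of $e$ then reads

$$
r\delta+(1-r)\delta^2=(1-\delta)\,b\nu+e/\chi+O(\nu^2).\tag{A4}
$$

We use (A3) twice. Monotonicity gives $D(\tau)\le\chi/2\tau$, and therefore $Q(R)\le2\chi D(R/2)\le2\chi^2/R$. Also $w(R)\le\nu R\,\hat W(0)$. Hence $|e|\le C\nu$. Since $0\le\delta\le1$, Eq. (A4) yields $\delta\le C\sqrt\nu$ and $r\delta\le C\nu$.

Next, monotonicity gives

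$$
\chi\,\delta(\nu)=2\int_0^{\beta/2}d\tau\,D(\tau)(1-\cos\nu\tau)\ge\frac{2\pi}\nu\,D(\pi/\nu).
$$

It follows that $D$, $W$ and $Q$ are all at most $C(1+\tau)^{-3/2}$ on $[0,\beta/2]$. Consequently $w(R)\le C\nu^2(1+R)^{3/2}$, and (A3) improves to $|e|\le C\nu^2$. Equation (A4) becomes

$$r\delta+\delta^2=b\nu\,[1+O(\sqrt\nu)].$$

The positive root of $r\delta+\delta^2=b\nu$ is $\delta_*$. It is an increasing, concave function of the right-hand side and vanishes with it, so the relative error is not amplified. This proves (11).

### 4. Continuation to real frequencies

Let $m\ge0$ be the boundary measure of $\mathrm{Re}\,F$. The Herglotz representation gives

$$
\frac{\mathrm{Re}\,F(i\omega_0)}{\omega_0}-\frac{\mathrm{Re}\,F(i\omega_n)}{\omega_n}=\frac{\omega_n^2-\omega_0^2}\pi\int\frac{m(du)}{(u^2+\omega_0^2)(u^2+\omega_n^2)} .\tag{A5}
$$

The term $B\omega_n$ of (13) drops out of the left side. We claim that the remaining explicit terms of (13) satisfy (A5) exactly, with the measure

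$$m_*=\big(h(u)+pu^2+p'T^2\big)\,du .$$

For the polynomial terms this is an elementary integral. For $h$, it follows from the one-mode identity

$$
T\sum_{|j|\le n}\frac{2v}{v^2+\nu_j^2}=\frac{\omega_n}\pi\int du\,\frac{2n_B(v)+n_F(v+u)+n_F(v-u)}{u^2+\omega_n^2}.
$$

We form the difference appearing in (A5) and then integrate against $bA(v)\,dv$ over $v>0$, using

$$\delta_*(\nu)=\frac2\pi\int_0^\infty dv\,\frac{A(v)\,\nu^2}{v\,(v^2+\nu^2)} .$$

Now put $u=Tx$ and consider the signed measure

$$
M(dx)=\frac{(m-m_*)(T\,dx)}{T\varepsilon_T\,(x^2+\pi^2)(x^2+9\pi^2)} .
$$

Its total variation is bounded. Indeed $m$ and $h$ are non-negative, so their weighted masses are controlled by (A5) at $n=1$. The polynomial terms are controlled by $T^2\le C\varepsilon_T$.

Take any sequence of paramagnetic solutions with $T\to0$. Let $M_\infty$ be a weak limit point of $M$ on the line compactified at infinity. By (13) and (A5), the function

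$$
L(y)=\int M_\infty(dx)\,\frac{x^2+9\pi^2}{x^2+y^2}
$$

vanishes at $y=3\pi,5\pi,\dots$. It is analytic and polynomially bounded for $\mathrm{Re}\,y\ge1$, and these zeros violate the Blaschke condition. Hence $L\equiv0$, and uniqueness of the Stieltjes transform shows that the even part of $M_\infty$ is zero.

Testing $M$ against $(x^2+\pi^2)(x^2+9\pi^2)\,g(x)$ proves the continuation rule. The convergence is uniform because the sequence of solutions was arbitrary.
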